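\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\PP}{\mathbb P}

\title{Fractional clique partitions and distinct color sets\\ in list colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of order $n$, let $m\ge n$, and let $f'(G,m)$ be the least number of color sets produced by $m$-element lists in which nonadjacent vertices share no color. Gravier, Maffray, and Mohar (for $m=n$) and Wu and Zhang conjectured that $f'(G,m)$ equals the value $w(G,m)$ of the best clique partition. Yue recently disproved this. We show that the fractional relaxation of $w(G,m)$ is a lower bound for $f'(G,m)$ for every graph, and we characterize equality. We deduce that $w(G,m)\le e^nf'(G,m)$ and prove that the base $e$ is optimal. We reduce the order of a counterexample from $20$ to $12$, and that of a counterexample for all list sizes from $25$ to $15$. Both graphs have clique number five. The conjecture also fails for a perfect graph, but it holds for all clique blow-ups of bipartite graphs. Finally, for large clique blow-ups of odd cycles we determine $f'$ exactly, for every list size. It was previously known up to a constant factor.
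\end{abstract}

\section{Introduction}

Graphs are finite and simple unless stated otherwise. Let $G=(V,E)$ have $n\ge1$ vertices, and let $m\ge n$ be an integer. A list assignment $L$ is \emph{admissible} if every list has $m$ colors and distinct nonadjacent vertices have disjoint lists. The proper $L$-colorings are then exactly the injective maps $\varphi$ with $\varphi(v)\in L(v)$ for all $v$. Their images are the \emph{color sets} of $L$. Write $N_L$ for the number of color sets, and put
\[
 f'(G,m)=\min\{N_L: L\text{ admissible}\},\qquad f(G)=f'(G,n).
\]
Gravier, Maffray, and Mohar~\cite[Lemma~1]{GMM} showed that $f(G)$ is the least $k$ for which the join of $G$ with $k$ independent vertices is not $n$-choosable. In that form the parameter arose in work of Dantas, Gravier, and Maffray~\cite{DGM} on an inequality of Erd\H os, Rubin, and Taylor~\cite{ERT}.

Throughout, $U$ is the union of the lists. For $c\in U$, the \emph{support} $Q_c=\{v:c\in L(v)\}$ is a clique, and we put $d_c=|Q_c|$.

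\subsection{The clique-partition conjecture}

A partition $\mathcal Q$ of $V$ into cliques defines a \emph{clique-partition assignment}, in which each part has its own palette of $m$ colors. Hence
\[
 f'(G,m)\le w(G,m):=\min_{\mathcal Q}\prod_{Q\in\mathcal Q}\binom m{|Q|}.
\]
We write $w(G)=w(G,n)$. The following statement was proposed in~\cite{GMM} for $m=n$, and by Wu and Zhang~\cite{WZ} in general.

\begin{conjecture}\label{conj}
For every graph $G$ of order $n$ and every $m\ge n$, $f'(G,m)=w(G,m)$.
\end{conjecture}

Yue~\cite{Yue} proved this for triangle-free graphs and disproved it in general. The counterexamples are clique blow-ups of odd cycles. A \emph{clique blow-up} of a graph replaces its vertices by nonempty cliques, called classes, and its edges by complete joins. Let $G_{\ell,t}$ be the blow-up of $C_\ell$ with classes $V_0,\dots,V_{\ell-1}$ of size $t$. Yue showed that $G_{5,4}$ violates the conjecture for $m=20$, and that $G_{5,5}$ violates it for every $m\ge25$. For fixed odd $\ell\ge5$, moreover,
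\begin{equation}\label{eq:yue}
 \frac{w(G_{\ell,t},m)}{f'(G_{\ell,t},m)}\ge c_\ell\,2^tt^{-(\ell-1)/4}
 \qquad(m\ge\ell t)
\end{equation}
with $c_\ell>0$~\cite[Corollary~5.2]{Yue}. For $\ell=5$ and $m=n$ the ratio is about $e^{0.164n}$.

We ask what remains of the conjecture for arbitrary graphs, and how badly it can fail. A \emph{fractional clique partition} gives weights $a_Q\ge0$ to the nonempty cliques so that $\sum_{Q\ni v}a_Q=1$ for each $v$. Define
\[
 w^*(G,m)=\min_a\prod_Q\binom m{|Q|}^{a_Q},
\]
where $a$ ranges over these weightings.

\begin{theorem}\label{thm:frac}
Every admissible assignment $L$ satisfies
\[
 N_L\ge\prod_{c\in U}\binom m{d_c}^{1/m},
\]
with equality if and only if $L$ is a clique-partition assignment. Consequently,
\[
 w^*(G,m)\le f'(G,m)\le w(G,m),
\]
and $f'(G,m)=w^*(G,m)$ if and only if $w(G,m)=w^*(G,m)$.
\end{theorem}

Thus the conjecture holds whenever the linear program defining $\log w^*$ has an integral optimum. Theorem~\ref{thm:frac} also leads to the optimal exponential rate for the failure of the conjecture.

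\begin{theorem}\label{thm:gap}
For every graph $G$ of order $n$ and every $m\ge n$,
\[
 w(G,m)\le e^nw^*(G,m)\le e^nf'(G,m).
\]
Conversely, for every $\varepsilon>0$ and all sufficiently large $n$, some graph $G$ of order $n$ satisfies
\[
 w(G,m)\ge e^{(1-\varepsilon)n}f'(G,m)\qquad\text{for every }m\ge n.
\]
In particular, the maximum of $w(G)/f(G)$ over graphs of order $n$ is $e^{n-o(n)}$.
\end{theorem}

Yue's two counterexamples have $20$ and $25$ vertices, and clique numbers $8$ and $10$. We lower all four numbers.

\begin{theorem}\label{thm:examples}
\begin{enumerate}
\item[(i)] There is a graph $G$ with $12$ vertices and clique number $5$ such that $f(G)<w(G)$.
\item[(ii)] The line graph $G$ of $K_6$, which has $15$ vertices and clique number $5$, satisfies $f'(G,m)<w(G,m)$ for every $m\ge15$.
\item[(iii)] There is a perfect graph $G$ with $f(G)<w(G)$.
\end{enumerate}
\end{theorem}

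\subsection{Clique blow-ups}

Fix an odd $\ell\ge5$, and read class indices modulo $\ell$. Put $W_i=V_i\cup V_{i+1}$. Yue's palette assignment $L^*$ on $G_{\ell,t}$ has $\lfloor m/2\rfloor$ colors with support $W_i$ for each $i$. When $m$ is odd, it has one more color on each of $W_0,W_2,\dots,W_{\ell-3}$ and $V_{\ell-1}$. It uses $\lceil\ell m/2\rceil$ colors in all, and it is optimal up to a factor depending on $\ell$~\cite[Theorem~1.7]{Yue}. We remove this factor for large $t$.

\begin{theorem}\label{thm:exact}
For each odd $\ell\ge5$ there are $t_0$ and $\lambda>0$ such that, for all $t\ge t_0$ and $m\ge\ell t$,
\[
 f'(G_{\ell,t},m)=N_{L^*}
 =\bigl(1-O_\ell(e^{-\lambda t})\bigr)\binom{\lceil\ell m/2\rceil}{\ell t}.
\]
\end{theorem}

The number $N_{L^*}$ is an explicit sum of products of binomial coefficients~\cite[Proposition~A.1]{Yue}. Among triangle-free graphs, odd cycles are the only obstruction to blowing up.

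\begin{theorem}\label{thm:bip}
Let $H$ be triangle-free. Conjecture~\ref{conj} holds for all clique blow-ups of $H$, with arbitrary class sizes, if and only if $H$ is bipartite.
\end{theorem}

\subsection{Further results and related work}

Theorem~\ref{thm:frac} gives a sharp bound in terms of the clique number. It strengthens~\cite[Proposition~2.11]{Yue}, which was derived from permanent inequalities.

\begin{corollary}\label{cor:omega}
If $G$ has clique number $r$, then $f'(G,m)\ge\binom mr^{n/r}$. Equality holds if and only if $V$ can be partitioned into cliques of size $r$.
\end{corollary}

Color sets are the bases of a transversal matroid. For large palettes their number is approximated by the volume of a Minkowski sum of simplices; see Postnikov~\cite{Post}. In this sense Theorem~\ref{thm:frac} is a discrete counterpart of a case of Barthe's reverse Brascamp--Lieb inequality~\cite{Barthe}. Studying a basis through a random order and its exchange graph is also the idea behind the permutation Tutte polynomial of Beke, Cs\'aji, Csikv\'ari, and Pituk~\cite{BCCP}. The upper bound in Theorem~\ref{thm:gap} adapts the analysis of the greedy algorithm for minimum entropy set cover by Cardinal, Fiorini, and Joret~\cite{CFJ}, where the same constant $e$ occurs.

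Three questions remain unresolved here. We do not know whether Conjecture~\ref{conj} holds for clique number three or four; these are the only values left by Yue's triangle-free theorem and Theorem~\ref{thm:examples}. We do not prove that $12$ is the least order of a counterexample. Nor do we find the exact value of $f'(G_{\ell,t},m)$ for $1<t<t_0$.

\subsection{Proof overview and organization}

To prove Theorem~\ref{thm:frac}, we give the colors independent random weights and bound the probability that a prescribed color set is the heaviest. Alternating paths turn this probability into an integral to which a generalized H\"older inequality applies. For Theorem~\ref{thm:gap}, we compare a greedy clique partition with every fractional one, and show that the loss is attained by intersection graphs of $s$-element sets. For odd-cycle blow-ups, Theorem~\ref{thm:frac} forces a minimizer to be nearly balanced. An extra color then creates more color sets than any rearrangement of supports can destroy.

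Section~\ref{sec:pre} lists the standard tools. Theorems~\ref{thm:frac}, \ref{thm:gap}, and~\ref{thm:examples} are proved in Sections~\ref{sec:frac}, \ref{sec:gap}, and~\ref{sec:examples}. Section~\ref{sec:blow} treats blow-ups.

\section{Preliminaries}\label{sec:pre}

Logarithms are natural, and $(x)_j=x(x-1)\cdots(x-j+1)$. Deleting colors from lists creates no color set, so lists of size at least $m$ suffice for an upper bound on $f'(G,m)$. Adding an isolated vertex multiplies $w(G,m)$ by $m$, and $f'(G,m)$ by at most $m$, provided $m$ is at least the new order.

Put $g(k)=\log\binom mk$ for $0\le k\le m$. Then $g(0)=0$, and $g$ is strictly concave, since for $1\le k<m$
\begin{equation}\label{eq:concave}
 g(k-1)-2g(k)+g(k+1)=\log\frac{k(m-k)}{(k+1)(m-k+1)}\le-\frac1{k+1}.
\end{equation}
Besides Hall's theorem and Stirling's formula, we use the following three inequalities.

\begin{theorem}[Finner~\cite{Finner}]\label{thm:finner}
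Let $(Q_c)$ be a finite family of subsets of $V$ that covers each element exactly $m$ times. Let $F_c\ge0$ be an integrable function on $(0,1)^V$ depending only on the coordinates in $Q_c$. Then
$\int\prod_cF_c^{1/m}\le\prod_c\bigl(\int F_c\bigr)^{1/m}$.
\end{theorem}

\begin{lemma}[Majorization; see~\cite{MO}]\label{lem:major}
Let $(x_j)$ and $(y_j)$ be nonincreasing nonnegative sequences of the same finite length, with $x_1+\dots+x_j\le y_1+\dots+y_j$ for all $j$. Then $\sum\Phi(x_j)\le\sum\Phi(y_j)$ for every nondecreasing convex $\Phi$. If the total sums agree, this holds for every convex $\Phi$.
\end{lemma}

We pad sequences with zeros when applying this lemma.

\begin{lemma}[Hoeffding~\cite{Hoeffding}]\label{lem:hoeff}
Let $X$ be the number of elements that a uniformly random $k$-subset of a finite set has in a fixed subset. For $a>0$, we have $\PP(X\le\mathbb EX-a)\le e^{-2a^2/k}$.
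\end{lemma}

\section{The fractional lower bound}\label{sec:frac}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Put $\Pi=\prod_c\binom m{d_c}^{1/m}$. Give the colors independent uniform weights $x_c\in(0,1)$. Almost surely a unique color set has the largest total weight. Let $\pi(S)$ be the probability that this set is $S$. These probabilities sum to one, so the inequality $N_L\ge\Pi$ will follow from $\pi(S)\le1/\Pi$.

Fix a coloring $\varphi$ with image $S$. Draw an arc $v\to v'$ whenever $\varphi(v)\in L(v')$. Let $R(v)$ be the set of vertices reachable from $v$, including $v$. For $c\in U$ and $u\in(0,1)^V$, put
\[
 R_c=\bigcup_{v\in Q_c}R(v),\qquad \mu_c=\min_{v\in R_c}u_v.
\]

Suppose that $c\notin S$ and $v\in R_c$. Take a directed path $v_0,\dots,v_k=v$ with $v_0\in Q_c$. Recolor $v_0$ with $c$, and recolor $v_i$ with $\varphi(v_{i-1})$ for $1\le i\le k$. This shows that $(S\setminus\{\varphi(v)\})\cup\{c\}$ is a color set. Hence $S$ can be heaviest only if $x_c\le x_{\varphi(v)}$ for all such $c$ and $v$. Conditioning on the weights $u_v=x_{\varphi(v)}$ gives
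\begin{equation}\label{eq:pi}
 \pi(S)\le\int_{(0,1)^V}\prod_{c\notin S}\mu_c\,du.
\end{equation}

The support of $\varphi(v)$ contains $v$ and consists of out-neighbors of $v$. Thus $R_{\varphi(v)}=R(v)\subseteq R_c$ for every $c\in L(v)$, and so $\mu_{\varphi(v)}\ge\mu_c$. Taking the geometric mean over each list, we obtain
\begin{equation}\label{eq:first}
 \prod_{c\in S}\mu_c=\prod_{v\in V}\mu_{\varphi(v)}
 \ge\prod_{v\in V}\prod_{c\in L(v)}\mu_c^{1/m}
 =\prod_{c\in U}\mu_c^{d_c/m}.
\end{equation}
Since $d_c\le n\le m$ and $Q_c\subseteq R_c$, it follows that
\begin{equation}\label{eq:second}
 \prod_{c\notin S}\mu_c\le\prod_{c\in U}\mu_c^{1-d_c/m}
 \le\prod_{c\in U}\Bigl(\min_{v\in Q_c}u_v\Bigr)^{(m-d_c)/m}.
\end{equation}
Each vertex lies in exactly $m$ supports, and
\[
 \int_{(0,1)^d}(\min_i u_i)^{m-d}\,du
 =d\int_0^1y^{m-d}(1-y)^{d-1}\,dy=\binom md^{-1}.
\]
Theorem~\ref{thm:finner}, with \eqref{eq:pi} and \eqref{eq:second}, now gives $\pi(S)\le1/\Pi$.

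Suppose that $N_L=\Pi$. Then $\pi(S)=1/\Pi$, so by continuity \eqref{eq:first} and \eqref{eq:second} are equalities for every $u$. Equality in \eqref{eq:first} forces $R_c=R(v)$ whenever $c\in L(v)$. Equality in \eqref{eq:second} forces $R_c=Q_c$ when $d_c<m$. When $d_c=m$, both of these sets equal $V$. Thus all colors in $L(v)$ have the same support $R(v)$, and $L$ is a clique-partition assignment. Conversely, every such assignment has $N_L=\Pi$.

The weights $a_Q=|\{c:Q_c=Q\}|/m$ form a fractional clique partition, so $\Pi\ge w^*(G,m)$. If $f'(G,m)=w^*(G,m)$, then a minimizer has $N_L=\Pi$ and comes from a clique partition, whence $w(G,m)=w^*(G,m)$. The reverse implication follows from $w^*\le f'\le w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:omega}]
By \eqref{eq:concave}, $g(k)/k$ is strictly decreasing. Since $d_c\le r$ and $\sum_cd_c=nm$, we have $\frac1m\sum_cg(d_c)\ge\frac nr g(r)$, with equality exactly when every $d_c$ equals $r$. Apply Theorem~\ref{thm:frac} and its equality statement.
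\end{proof}

\section{The largest gap from clique partitions}\label{sec:gap}

\subsection{The upper bound}

Choose $Q_1,Q_2,\dots$ in turn, with $Q_j$ a maximum clique of $G-(Q_1\cup\dots\cup Q_{j-1})$, until $V$ is exhausted. Put $k_j=|Q_j|$.

\begin{lemma}\label{lem:greedy}
Let $Q$ be a clique, and put $d=|Q|$ and $\delta_j=|Q\cap Q_j|$. Then
\[
 g(d)\ge\sum_j\delta_j\Bigl(\log m-1-\frac{\log k_j!}{k_j}\Bigr).
\]
\end{lemma}

\begin{proof}
The function $\Gamma(x)=\int_0^x\log(1-y)\,dy$ is concave on $[0,1]$, with $\Gamma(0)=0$ and $\Gamma(1)=-1$. For integers $0\le\delta\le k$ with $k\ge1$,
\[
 \log(k)_\delta=\delta\log k+k\Gamma(\delta/k)+\sum_{i=0}^{\delta-1}\rho_i,
 \qquad \rho_i=\int_0^1\log\frac{k-i}{k-i-y}\,dy.
\]
The terms $\rho_i$ are positive and increase with $i$. Taking $\delta=k$ shows that all $k$ of them sum to $\log k!-k\log k+k$. The first $\delta$ terms contribute at most a fraction $\delta/k$ of this sum. Hence
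\begin{equation}\label{eq:falling}
 \delta\log k+k\Gamma(\delta/k)\le\log(k)_\delta
 \le k\Gamma(\delta/k)+\delta+\frac\delta k\log k!.
\end{equation}

The greedy rule gives $\delta_j+\delta_{j+1}+\cdots\le k_j$, and therefore
\[
 d!=\prod_j(\delta_j+\delta_{j+1}+\cdots)_{\delta_j}\le\prod_j(k_j)_{\delta_j}.
\]
Jensen's inequality, with weights $k_j/m$ at the points $\delta_j/k_j$ and weight $(m-n)/m$ at zero, gives $\sum_jk_j\Gamma(\delta_j/k_j)\le m\Gamma(d/m)$. By the upper bound in \eqref{eq:falling},
\[
 \log d!\le m\Gamma(d/m)+d+\sum_j\frac{\delta_j}{k_j}\log k_j!.
\]
The lower bound in \eqref{eq:falling} gives $\log(m)_d\ge d\log m+m\Gamma(d/m)$. Subtracting proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gap}]
Every fractional clique partition satisfies $\sum_Qa_Q|Q\cap Q_j|=k_j$. Multiplying Lemma~\ref{lem:greedy} by $a_Q$ and summing, we get
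\[
 w^*(G,m)\ge e^{-n}\prod_j\frac{m^{k_j}}{k_j!}
 \ge e^{-n}\prod_j\binom m{k_j}\ge e^{-n}w(G,m).
\]
Theorem~\ref{thm:frac} supplies the remaining inequality.
\end{proof}

\subsection{Optimality of the constant}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gap}]
Fix an integer $s\ge2$, a real $0<\eta<1$, and an integer $r>s$ with $s^2(s-1)/(r-1)\le\eta$. Put $p=s/r$. It suffices to treat $n=t\binom rs$ with $t\to\infty$, since other orders are reached by adding boundedly many isolated vertices.

Take $t$ vertices labeled $A$ for each $s$-subset $A$ of $\{1,\dots,r\}$. Join two vertices when their labels intersect, and call the graph $G$. Take disjoint palettes $P_1,\dots,P_r$ of size $\lceil m/s\rceil$, and give the list $\bigcup_{i\in A}P_i$ to the vertices labeled $A$. At most $(m+s)/p$ colors occur. Since $\binom qn\le(eq/n)^n$ and $m\ge n$,
\begin{equation}\label{eq:kneser}
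 \log f'(G,m)\le n\log\frac{em}{pn}+s.
\end{equation}

A \emph{star} consists of the $pn$ vertices whose labels contain a given element. Consider a clique that lies in no star, and fix one of its labels $A$. For each $i\in A$, choose a label $A_i$ of the clique that avoids $i$. Every label of the clique contains some $i\in A$ together with an element of $A_i$. The clique therefore has at most $ts^2\binom{r-2}{s-2}\le\eta pn$ vertices. In particular, no clique has more than $pn$ vertices.

Put $y_j=\binom{r-j}{s-1}/\binom{r-1}{s-1}$ for $1\le j\le r$, and $y_j=0$ for $j>r$. Any $j$ stars cover at most $(y_1+\dots+y_j)pn$ vertices. Let $\mathcal Q$ be a clique partition. For $v\in Q\in\mathcal Q$, put $k(v)=\max\{|Q|,\eta pn\}$. The parts larger than $\eta pn$ lie in stars. We apply Lemma~\ref{lem:major} to their sizes divided by $pn$, using the nondecreasing convex function $\Phi(x)=\max\{0,x\log(x/\eta)\}$. This gives
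\[
 \sum_v\log\frac{k(v)}{\eta pn}
 =pn\sum_{Q\in\mathcal Q}\Phi\Bigl(\frac{|Q|}{pn}\Bigr)
 \le pn\sum_{j=1}^r\Phi(y_j).
\]

For $k\le pn$ we have $\binom mk\ge((1-p)m)^k/k!$. As $(k!)^{1/k}$ is increasing, Stirling's formula gives $(|Q|!)^{1/|Q|}\le(1+o(1))k(v)/e$ for $v\in Q$. Consequently,
\[
 \sum_{Q\in\mathcal Q}g(|Q|)\ge n\log\bigl((1-p)em\bigr)-\sum_v\log k(v)-o(n),
\]
uniformly in $m$ and $\mathcal Q$. Together with \eqref{eq:kneser}, these estimates yield
\[
 \frac1n\log\frac{w(G,m)}{f'(G,m)}
 \ge\log(1-p)+\log\frac1\eta-\frac sr\sum_{j=1}^r\Phi(y_j)-o(1).
\]
For fixed $s$, we have $y_j=(1-j/r)^{s-1}+O(1/r)$. So, as $r\to\infty$, the first three terms on the right tend to
\[
 \log\frac1\eta-s\int_0^1\Phi(u^{s-1})\,du
 =\int_0^1su^{s-1}\min\Bigl\{\log\frac1\eta,\ (s-1)\log\frac1u\Bigr\}\,du.
\]
As $\eta\to0$, this tends to $1-1/s$. Choosing $s$ large, then $\eta$ small, and then $r$ large completes the proof.
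\end{proof}

\section{Counterexamples}\label{sec:examples}

The first two examples are line graphs. Pairwise intersecting edges of a loopless multigraph either have a common endpoint or lie within three vertices. Placing a palette at each vertex of the multigraph, and giving each edge the palettes of its ends, makes the lists of disjoint edges disjoint.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(i)]
Double the edges $12$ and $34$ of $K_5$, and let $G$ be the line graph of the result. It has $12$ vertices. The multigraph has degrees $5,5,5,5,4$, and any three of its vertices span at most four edges. Thus $G$ has clique number five, and its $5$-cliques are the full stars at $1,2,3,4$. These pairwise intersect, so the two largest parts of a clique partition have at most $9$ vertices together. Lemma~\ref{lem:major}, applied to the linear interpolation of $-g$, gives
\[
 w(G)\ge\binom{12}5\binom{12}4\binom{12}3=86\,248\,800.
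\]
Use five palettes of six colors each. The palette at vertex $5$ is available on only four edges, so no color set contains exactly five of its colors. Hence
\[
 f(G)\le\binom{30}{12}-6\binom{24}7=86\,493\,225-2\,076\,624<w(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(ii)]
Cliques with more than three vertices lie in stars of $K_6$. One, two, and three stars cover at most $5$, $9$, and $12$ edges. Removing three stars in succession leaves a triangle, which gives a clique partition $\mathcal Q$ with sizes $5,4,3,3$. By Lemma~\ref{lem:major},
\[
 w(G,m)=\binom m5\binom m4\binom m3^2.
\]
Use six palettes of size $b=\lfloor m/2\rfloor$. If $m$ is odd, add one color on each part of $\mathcal Q$. The resulting admissible assignment $L$ takes its colors from a set of size $q=3m+1\ge6b+1$.

Let $(a_0,\dots,a_{14})=(0,0,0,0,1,1,1,1,2,2,2,2,3,3,4)$ and $\sigma_j=(j-1)/3-a_j$. Then $\sum_j\sigma_j=8$, and $\sigma_j\ge0$ for $j\ge1$. As $a_0=0$, we obtain
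\begin{equation}\label{eq:k6}
 \frac{\binom q{15}}{w(G,m)}
 =\frac{3^{15}\,5!\,4!\,3!\,3!}{15!}\prod_{j=0}^{14}\Bigl(1-\frac{\sigma_j}{m-a_j}\Bigr)
 \le1.14\,e^{-8/m}.
\end{equation}

Choose $15$ of the $q$ colors uniformly at random, and let $X_i$ count those in the $i$th palette. A color set has $X_i\le5$ for all $i$. For $k\in\{6,7\}$,
\[
 \PP(X_i=k)=\binom{15}k\prod_{j=0}^{k-1}\frac{b-j}{q-j}\prod_{j=0}^{14-k}\frac{q-b-j}{q-k-j}.
\]
Each factor of the second product is at least $5/6$. In the first product,
\[
 \frac{6(b-j)}{q-j}\ge1-\frac{4+5j}{3m-5}\ge1-\frac{3(4+5j)}{8m}\ge0.
\]
Put $\beta_k=6\binom{15}k5^{15-k}/6^{15}$. Then $0.124<\beta_6<0.125$ and $0.032<\beta_7<0.033$, so
\[
 \sum_{i=1}^6\PP(X_i\ge6)
 \ge\beta_6\Bigl(1-\frac{297}{8m}\Bigr)+\beta_7\Bigl(1-\frac{399}{8m}\Bigr)
 \ge0.156-\frac{6.3}m.
\]
For each of the $15$ pairs of palettes, a union bound gives
\[
 \PP(X_i\ge6,\ X_{i'}\ge6)\le\frac{15!}{6!\,6!\,3!}\,\frac{(b)_6^2}{(q)_{12}}
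 \le\frac{420\,420}{6^{12}}<0.0002.
\]
By Bonferroni's inequality, $N_L/\binom q{15}\le0.847+6.3/m\le0.85\,e^{8/m}$. With \eqref{eq:k6}, this gives $N_L\le0.969\,w(G,m)$.
\end{proof}

The perfect example uses the fact that $K_{3,3}$ is not $2$-choosable~\cite{ERT}. We encode its bad lists by upper bounds on the colors, as in the $\mu$-colorings of Bonomo and Cecowski~\cite{BC}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(iii)]
Let $B$ be the bipartite graph with vertices $x_S$ and $y_S$, for $S\in\{1,2,12,13,23\}$ viewed as subsets of $\{1,2,3\}$. Join $x_S$ to $y_T$ if $|S|=|T|=2$ or $S\cap T=\varnothing$. Put $\mu(x_S)=\mu(y_S)=\max S$.

No proper coloring $\gamma$ of $B$ by positive integers satisfies $\gamma\le\mu$. Indeed, $x_1,y_1$ would get color $1$ and $x_2,y_2$ would get color $2$. Then $\gamma(x_S),\gamma(y_S)\in S$ for $|S|=2$. Each side of the $K_{3,3}$ would use at least two of the three colors, which is impossible.

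Form a clique blow-up $G'$ of the complement of the disjoint union of $B$ and $K_3$. The class of a vertex of $B$ has size $125$, $5$, or $1$ when $\mu$ is $1$, $2$, or $3$, respectively. Let $Y$ be the union of these classes, and extend $\mu$ to $Y$. The other three classes, called \emph{hubs}, have sizes $M^{\theta_j}$, where $M$ is a large integer and $(\theta_1,\theta_2,\theta_3)=(151,150,125)$. Put $\theta_j=0$ for $j\ge4$. Obtain $G$ by adding $|V(G')|$ isolated vertices to $G'$, and take $m=n$, which is even. The complement of $G'$ is the disjoint union of a bipartite graph and a complete tripartite graph. Hence $G$ is perfect by the perfect graph theorem~\cite{Lovasz}.

Let $M\to\infty$, and put $Z=m^{n/2+|Y|}\prod_{j=1}^3\binom m{M^{\theta_j}}$. For $0\le k\le|Y|$ we have $M^{\theta_j}+k\le m/2$, so
\begin{equation}\label{eq:hub}
 \binom m{M^{\theta_j}+k}=\Theta\Bigl(\binom m{M^{\theta_j}}m^kM^{-k\theta_j}\Bigr),
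 \qquad \binom mk=\Theta(m^k).
\end{equation}

Take disjoint palettes $P_j,P_j'$ of size $m/2$ for $j=1,2,3$. Give $P_j\cup P_j'$ to the $j$th hub and, for $j\le2$, to the classes of $x_j$ and $y_j$. Give $P_i\cup P_j$ to the class of $x_{ij}$, and $P_i'\cup P_j'$ to the class of $y_{ij}$. Isolated vertices get private lists. This assignment is admissible. In any coloring, each $v\in Y$ takes its color from some $P_j\cup P_j'$ with $j\le\mu(v)$. Summing over the boundedly many choices of these indices and using \eqref{eq:hub}, we get
\[
 f(G)=O\bigl(ZM^{-\sum_{v\in Y}\theta_{\mu(v)}}\bigr).
\]

An optimal clique partition does not split a hub. Otherwise, moving a hub vertex into a part that meets the same hub and is at least as large would lower the product, by \eqref{eq:concave}. Number the parts containing the hubs by $1,2,3$, and the others by $4,5,\dots$. Let $\gamma(v)$ be the number of the part containing $v$. By \eqref{eq:hub},
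\[
 w(G)=\Theta\bigl(ZM^{-\sum_{v\in Y}\theta_{\gamma(v)}}\bigr).
\]
Replace $\gamma$ on each class by its minimum there. This does not decrease $\sum_{v\in Y}\theta_{\gamma(v)}$, and it gives a proper coloring of $B$. So some class has $\gamma>\mu$. Compared with $\sum_{v\in Y}\theta_{\mu(v)}$, this class loses at least $125$, since $125\cdot1=5\cdot25=1\cdot125$. The other classes gain at most $4\cdot5\cdot1+4\cdot1\cdot26=124$ in total. Thus $w(G)/f(G)=\Omega(M)$.
\end{proof}

\section{Clique blow-ups}\label{sec:blow}

\subsection{Bipartite graphs}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $H$ be bipartite, and let $G$ be a clique blow-up of $H$ with classes $V_i$. Take an optimal fractional clique partition $a$. For a clique $Q$ and a uniform $\xi\in(0,1)$, let $Q(\xi)$ be the union of the classes with $|Q\cap V_i|>\xi|V_i|$. This is a clique, possibly empty, and its expected size is $|Q|$. By concavity, $\mathbb E\,g(|Q(\xi)|)\le g(|Q|)$.

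Distribute each weight $a_Q$ according to the law of $Q(\xi)$, discarding the empty set. Each vertex of $V_i$ receives total weight $\sum_Qa_Q|Q\cap V_i|/|V_i|=1$. We thus obtain an optimal fractional clique partition supported on single classes and on unions of two adjacent classes.

Partitions of this kind correspond to fractional matchings of $H$, and $\sum_Qa_Qg(|Q|)$ is an affine function of the fractional matching. The fractional matching polytope of a bipartite graph has integral vertices~\cite[Chapter~7]{LP}. Hence $w(G,m)=w^*(G,m)$, and Theorem~\ref{thm:frac} applies.

If $H$ is not bipartite, it has an induced cycle of odd length $\ell\ge5$. Give the vertices of this cycle classes of size $t$, give all other vertices classes of size one, and take $m=n=O(t)$. Private lists outside the cycle show that $f(G)\le m^{|V(H)|}f'(G_{\ell,t},m)$. Every clique has at most $2t\le m/2$ vertices, so restricting a clique partition to $G_{\ell,t}$ does not increase its product. Thus $w(G)\ge w(G_{\ell,t},m)$, and \eqref{eq:yue} gives $f(G)<w(G)$ for large $t$.
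\end{proof}

\subsection{Nested assignments on odd cycles}

From now on, $G=G_{\ell,t}$, $n=\ell t$, and $q^*=\lceil\ell m/2\rceil$. Implicit constants depend only on $\ell$. Every clique of $G$ lies in some $W_i$.

Call an assignment \emph{nested} if its colors form disjoint ordered palettes $P_0,\dots,P_{\ell-1}$ with the following property. For each $v\in V_i$ there is an integer $\alpha_v$ such that $L(v)$ consists of the first $\alpha_v$ colors of $P_{i-1}$ and the first $m-\alpha_v$ colors of $P_i$. The assignment $L^*$ is nested. A standard uncrossing argument reduces the problem to such assignments.

\begin{lemma}\label{lem:nested}
Some nested assignment attains $f'(G,m)$.
\end{lemma}

\begin{proof}
Among the minimizers, choose $L$ with $\sum_cd_c^2$ as large as possible. Suppose that $Q_c$ and $Q_{c'}$ lie in the same $W_i$ and neither contains the other. Give $c$ the support $Q_c\cup Q_{c'}$ and $c'$ the support $Q_c\cap Q_{c'}$. The new assignment is admissible and has a larger sum of squares.

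Let $T$ avoid $c$ and $c'$. If $T$ or $T\cup\{c,c'\}$ is a new color set, then it is an old one; in the second case we swap $c$ and $c'$ if necessary. If $T\cup\{c\}$ is a new color set, then at least one of $T\cup\{c\}$ and $T\cup\{c'\}$ is an old one. If $T\cup\{c'\}$ is a new color set, then both are old ones. So the number of color sets has not increased, contrary to the choice of $L$.

Now put each color in a palette $P_i$ with $Q_c\subseteq W_i$, and order each palette by decreasing support.
\end{proof}

Fix a nested minimizer $L$, and put $q=|U|$ and $\delta=\max_v|\alpha_v-m/2|$. Choose any vertices $v_i\in V_i$, and write $z_i=\alpha_{v_i}-m/2$. As $\ell$ is odd, $2z_j$ is an alternating sum of the numbers $z_i+z_{i+1}$. Thus, for each $j$,
\begin{equation}\label{eq:odd}
 2|z_j|\le\sum_i|z_i+z_{i+1}|.
\end{equation}
Moreover,
\begin{equation}\label{eq:count}
 q\ge\sum_i\max\{m-\alpha_{v_i},\alpha_{v_{i+1}}\}
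 =\frac{\ell m}2+\frac12\sum_i|z_i+z_{i+1}|.
\end{equation}
It follows that
\begin{equation}\label{eq:delta}
 q\ge\frac{\ell m}2+\delta.
\end{equation}

\begin{lemma}\label{lem:fewest}
If $q=q^*$, then $N_L\ge N_{L^*}$.
\end{lemma}

\begin{proof}
For even $m$, \eqref{eq:delta} gives $\delta=0$, so $L=L^*$ up to the names of the colors. For odd $m$, it gives $\delta=1/2$. Each $P_i$ then has $(m-1)/2$ colors with support $W_i$ and at most one further color. There are $(\ell+1)/2$ further colors, and their supports partition $V$. The corresponding cliques $W_i$ cover one class twice and every other class once. After a rotation, the further supports are therefore
\[
 V_{\ell-1}\cup A,\qquad (V_0\setminus A)\cup V_1,\qquad W_2,W_4,\dots,W_{\ell-3}
\]
for some $A\subseteq V_0$. The case $A=\varnothing$ is $L^*$, and $A=V_0$ is its mirror image.

Suppose that $A\ne V_0$. An $L^*$-coloring fails to be an $L$-coloring only if it uses the further color of $P_0$ on a vertex of $A$. Exchanging colors with a vertex of $V_0\setminus A$ repairs this and keeps the image.
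\end{proof}

Put $\eta=1/(100\ell)$, and call $v$ \emph{exceptional} if $|\alpha_v-m/2|>\eta m$.

\begin{lemma}\label{lem:balanced}
For sufficiently large $t$, at most $\eta t$ vertices are exceptional.
\end{lemma}

\begin{proof}
By \eqref{eq:concave}, $g(d)+d^2/(4t)$ is concave on $\{0,\dots,2t\}$. Hence
\[
 g(d)\ge\frac d{2t}\,g(2t)+\frac{d(2t-d)}{4t}.
\]
Since $\sum_cd_c=\ell tm$, Theorem~\ref{thm:frac} gives
\[
 \log N_L\ge\frac\ell2\,g(2t)+\frac1{4tm}\sum_cd_c(2t-d_c).
\]
Put $p=2t/m\le2/5$ and $h=-p\log p-(1-p)\log(1-p)$. Then
\[
 N_L\le\binom{q^*}n\le p^{-n}(1-p)^{n-q^*}\le(1-p)^{-1/2}e^{\ell mh/2},
\]
while Stirling's formula gives $g(2t)\ge mh-O(\log2t)$. Therefore
\[
 \sum_cd_c(2t-d_c)=O(tm\log2t).
\]

For $c\in P_i$, the number $d_c(2t-d_c)$ counts the pairs in $W_i$ with exactly one vertex in $Q_c$. A pair $u\in V_i$, $v\in V_{i+1}$ is counted for $|\alpha_u+\alpha_v-m|$ colors of $P_i$. Averaging \eqref{eq:odd} over all choices of the $v_i$ now gives $\sum_v|\alpha_v-m/2|=O(m\log2t)$. Thus there are $O(\log2t)$ exceptional vertices.
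\end{proof}

\subsection{The exact value}

Let $t$ be large. The \emph{core} of $P_i$ consists of its first $\lfloor(1/2-\eta)m\rfloor$ colors. Every list contains at least one core. The list of a nonexceptional vertex of $V_i$ contains the cores of both $P_{i-1}$ and $P_i$.

Call a color \emph{heavy} if $d_c\ge t/2$. Choose $v_i$ so that $\alpha_{v_i}$ is a median of the values on $V_i$. Then all colors counted by the first sum in \eqref{eq:count} are heavy, so there are at least $q^*$ heavy colors.

Let $U_1$ consist of the first $m/2-\delta$ colors of each palette. Those in $P_i$ have support $W_i$. The colors of $U_1$ and of the cores are heavy, and together there are at most $\ell m/2$ of them. Extend them to a set $U_0$ of exactly $q^*$ heavy colors. Call an $(n-1)$-subset of $U_0$ \emph{good} if it has at least $(1-3\eta)t$ colors in each core.

\begin{lemma}\label{lem:good}
If $T$ is good and $c\in U\setminus T$, then $T\cup\{c\}$ is a color set of $L$. For large $t$, the proportion of $(n-1)$-subsets of $U_0$ that are not good is at most $\varepsilon=\ell e^{-\eta^2t/(2\ell)}$.
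\end{lemma}

\begin{proof}
Use $c$ on a vertex $v\in Q_c$. By Hall's theorem, it suffices to show that $|L(X)\cap T|\ge|X|$ for every nonempty $X\subseteq V\setminus\{v\}$, where $L(X)$ is the union of the lists on $X$. Let $j$ be the number of classes that contain a nonexceptional vertex of $X$. Then $|X|\le(j+\eta)t$.

If $j<\ell$, then $L(X)$ contains at least $j+1$ cores, and $(j+1)(1-3\eta)t\ge(j+\eta)t$. If $j=\ell$, it contains all cores, so $|L(X)\cap T|\ge n-t/2$. In this case either $T\subseteq L(X)$, and then $|X|\le n-1=|T|$, or the support of a heavy color avoids $X$, and then $|X|\le n-t/2$. Hall's condition follows.

A random $(n-1)$-subset of $U_0$ has on average $(1-2\eta-o(1))t$ colors in a given core, uniformly in $m\ge\ell t$. The second assertion follows from Lemma~\ref{lem:hoeff} with $a=\eta t/2$ and a union bound over the cores.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
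Suppose that $k=q-q^*\ge1$, and put $D=\binom{q^*}{n-1}$. By Lemma~\ref{lem:good}, $L$ has at least $k(1-\varepsilon)D$ color sets with exactly one color outside $U_0$.

Identify the $q^*$ colors of $L^*$ with $U_0$, so that each color of $U_1$ has the same support in both assignments. This is possible because $m/2-\delta\le\lfloor m/2\rfloor$. A color set of $L^*$ that is not a color set of $L$ must then contain some $c\in U_0\setminus U_1$. By Lemma~\ref{lem:good}, deleting $c$ from it leaves a set that is not good. From \eqref{eq:delta} we have $\delta\le k+1/2$, so
\[
 |U_0\setminus U_1|\le\ell\delta+\tfrac12\le2\ell k.
\]
Thus at most $2\ell k\varepsilon D$ color sets of $L^*$ are not color sets of $L$. Consequently,
\[
 N_L-N_{L^*}\ge k(1-\varepsilon-2\ell\varepsilon)D>0
\]
for large $t$, which contradicts the minimality of $L$. Hence $q=q^*$, and Lemma~\ref{lem:fewest} gives $f'(G,m)=N_{L^*}$.

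Finally, $L^*$ is itself a nested minimizer, and for it $U_0=U$. Deleting a random element from a uniformly random $n$-subset of $U$ leaves a uniformly random $(n-1)$-subset. Lemma~\ref{lem:good} therefore gives
\[
 (1-\varepsilon)\binom{q^*}n\le N_{L^*}\le\binom{q^*}n.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Barthe} F.~Barthe, On a reverse form of the Brascamp--Lieb inequality, \emph{Invent. Math.} 134 (1998), 335--361.
\bibitem{BCCP} C.~Beke, G.~K.~Cs\'aji, P.~Csikv\'ari, and S.~Pituk, Permutation Tutte polynomial, arXiv:2311.01936.
\bibitem{BC} F.~Bonomo and M.~Cecowski, Between coloring and list-coloring: $\mu$-coloring, \emph{Electron. Notes Discrete Math.} 19 (2005), 117--123.
\bibitem{CFJ} J.~Cardinal, S.~Fiorini, and G.~Joret, Tight results on minimum entropy set cover, \emph{Algorithmica} 51 (2008), 49--60. See also their survey, arXiv:1008.2928.
\bibitem{DGM} S.~Dantas, S.~Gravier, and F.~Maffray, Extremal graphs for the list-coloring version of a theorem of Nordhaus and Gaddum, \emph{Discrete Appl. Math.} 141 (2004), 93--101.
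\bibitem{ERT} P.~Erd\H os, A.~L.~Rubin, and H.~Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1980), 125--157.
\bibitem{Finner} H.~Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} 20 (1992), 1893--1901.
\bibitem{GMM} S.~Gravier, F.~Maffray, and B.~Mohar, On a list-coloring problem, \emph{Discrete Math.} 268 (2003), 303--308.
\bibitem{Hoeffding} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{Lovasz} L.~Lov\'asz, Normal hypergraphs and the perfect graph conjecture, \emph{Discrete Math.} 2 (1972), 253--267.
\bibitem{LP} L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory}, North-Holland, 1986.
\bibitem{MO} A.~W.~Marshall and I.~Olkin, \emph{Inequalities: Theory of Majorization and Its Applications}, Academic Press, 1979.
\bibitem{Post} A.~Postnikov, Permutohedra, associahedra, and beyond, \emph{Int. Math. Res. Not.} (2009), 1026--1106.
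\bibitem{WZ} Wu and Zhang, \emph{Appl. Math. Lett.} (2006), Conjecture~2.5, as quoted in~\cite{Yue}.
\bibitem{Yue} J.~Yue, Clique partitions and distinct color sets in list colorings, arXiv:2611.07924 (2026).
\end{thebibliography}

\end{document}
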